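\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\title[Nonnorms via common splitting fields]{Diophantine definability of
nonnorms via common splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global field containing a primitive $\ell$th root of unity,
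with $\ell$ prime. We give a short proof of Morrison's theorem that the
relation ``$x$ is not a norm from $K(\sqrt[\ell]{y})$'' is diophantine over
$K$. The proof includes the case $\ell=2$. It detects a nonsplit cyclic
algebra by asking that $\ell+1$ Kummer extensions split one auxiliary
algebra. It needs no definition of a valuation ring, a semi-local ring or a
radical, and its only global inputs are weak approximation and the exact
sequence for the Brauer group. We also deduce the companion results on
non-$n$th powers and on norm forms of cyclic extensions of degree $n$, for
every $n$ invertible in $K$.
\end{abstract}

\maketitle

\section{Introduction}

A set is diophantine when membership in it amounts to the solvability of a
polynomial equation.

\begin{defn}
Let $K$ be a field. We call $D\subseteq K^r$ \emph{diophantine over $K$} if,
for some $m$ and some polynomial $f$ over $K$ in $r+m$ variables,
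\[
D=\{\vec{x}\in K^r: f(\vec{x},\vec{z})=0\text{ for some }\vec{z}\in K^m\}.
\]
\end{defn}

Over a global field, the set $K^\times$ is diophantine, and diophantine sets
are closed under finite unions and intersections and under images and
preimages by polynomial maps. There is no such formal rule for complements.
Thus it takes arithmetic to show that the \emph{unsolvability} of a family
of equations is a diophantine condition. Questions of this kind grew out of
Hilbert's Tenth Problem.

Poonen \cite{Poo09b} settled the case of nonsquares by means of the
Brauer--Manin obstruction, and Colliot-Th\'el\`ene and Van Geel \cite{CTVG15}
extended his method to non-$n$th powers in number fields. A second method
defines semi-local subrings of $K$ with central simple algebras
\cite{Eis05,Poo09a}. With it, Koenigsmann \cite{Koe16} treated the nonnorms of
quadratic extensions of $\QQ$, Eisentr\"ager and Morrison \cite{EM18} those of
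global fields of characteristic not $2$, and Dittmann \cite{Dit18} the
polynomials without a root. Morrison \cite[Theorem~1.2]{Mor19} then proved the
following theorem for odd $\ell$; the case $\ell=2$ is in \cite{EM18}.

\begin{thm}\label{thm:main}
Let $\ell$ be a prime, and let $K$ be a global field with $\ch(K)\neq\ell$
which contains a primitive $\ell$th root of unity. Then the set
\[
\{(x,y)\in K^\times\times K^\times: x\text{ is not a norm from }
K(\sqrt[\ell]{y})\}
\]
is diophantine over $K$.
\end{thm}

The closest earlier work is that of Hu \cite{Hu26}, whose proof of
Theorem~\ref{thm:main} is the simplest we know of. Hu shows more generally
that nonsplitting of central simple algebras of fixed degree is diophantine,
even when $\ch(K)$ divides the degree, a case we do not consider. The proofs
of Morrison and Hu both have three stages. They start from Dittmann's
description of semi-local rings by traces of elements of reduced norm one,
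which rests on a local-global principle for such traces and on the existence
of irreducible polynomials over finite fields with prescribed norm and trace.
They next define the Jacobson radicals of these rings, or ideals inside them.
Finally they combine several rings to isolate one prime. Morrison does this
with ray classes, the Chebotarev theorem and prescribed Hilbert symbols, and
Hu with two algebras whose Brauer classes have a fixed difference.

Recent preprints also show that all listable sets are diophantine over certain
global fields; see for example \cite{BB26,PV26}. For those fields this implies
Theorem~\ref{thm:main}, by way of the arithmetic of elliptic curves and the
Davis--Putnam--Robinson--Matiyasevich theorem.

In this paper we prove Theorem~\ref{thm:main} without any of the three stages
above. The proof is in Section~\ref{sec:main}, after three short lemmas in
Section~\ref{sec:local}. Here is the idea, for odd $\ell$. At a finite prime
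$\qq\nmid\ell$, the Hilbert symbol is a nondegenerate alternating form on the
plane $K_\qq^\times/K_\qq^{\times\ell}$. So the symbol of $a$ and $b$ is
nontrivial exactly when none of
\begin{equation}\label{eq:list}
b,\ a,\ ab,\ \ldots,\ ab^{\ell-1}
\end{equation}
is an $\ell$th power in $K_\qq$. One can certify that $t$ is not an $\ell$th
power in $K_\qq$ by exhibiting an algebra which ramifies at $\qq$ and is split
by $K(\sqrt[\ell]{t})$. If one algebra serves for all the elements
\eqref{eq:list}, then they are nonpowers at the \emph{same} prime, and we
never need to name that prime or define its valuation.

Several ingredients come from earlier work. We force the auxiliary algebra to
ramify at an unknown prime by making it ramify at a known one and applying
reciprocity, as Daans \cite{Daa21} does. Diophantine equations between Brauer
classes, including translation by a fixed class, appear in \cite{Hu26}. The
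classical local criterion for splitting fields was used for definability in
\cite{Eis05,Dit18}. The $\ell+1$ fields attached to \eqref{eq:list}, and the
primes at which their compositum has full local degree, are familiar from the
study of multinorm equations \cite{BLP19}. What is new, to our knowledge, is
the use of these fields as common splitting fields in place of semi-local
rings and their radicals.

For completeness we derive the other results of \cite{Mor19}. We do not need
$n$ to be square-free. This generality is not new, as it can also be obtained
from \cite{Dit18,Hu26}.

\begin{cor}\label{cor:composite}
If $n>1$ and the global field $K$ contains a primitive $n$th root of unity,
then the pairs $(x,y)\in K^\times\times K^\times$ for which $x$ is not a norm
from $K(\sqrt[n]{y})$ form a diophantine set over $K$.
\end{cor}

\begin{cor}\label{cor:powers}
If $n>1$ is invertible in the global field $K$, then
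$K^\times\setminus K^{\times n}$ is diophantine over $K$.
\end{cor}

In the last statement, we identify a form of degree $n$ in $n$ variables with
its vector of coefficients.

\begin{thm}\label{thm:forms}
Let $n>1$ be invertible in the global field $K$. Let $D(n,K)$ be the set of
pairs $(x,f)$, where $f$ is the norm form in some basis of a cyclic field
extension of $K$ of degree $n$, and $x\in K^\times$ is not a value of $f$ on
$K^n$. Then $D(n,K)$ is diophantine over $K$.
\end{thm}

\section{Cyclic algebras, the Brauer group, and the Hilbert symbol}

This section lists the textbook facts used in the proof of
Theorem~\ref{thm:main}. We write Brauer groups additively, and $\Br(F)[n]$
denotes the $n$-torsion subgroup of $\Br(F)$. A \emph{prime} of a global field
may be finite, real or complex.

\subsection{Cyclic algebras}
Let $F$ be a field with a fixed primitive $n$th root of unity $\omega$. For
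$a,b\in F^\times$, the \emph{symbol} $[a,b]_n\in\Br(F)[n]$ is the class of the
central simple algebra
\begin{equation}\label{eq:symbol}
F\langle X,Y\mid X^n=a,\ Y^n=b,\ YX=\omega XY\rangle .
\end{equation}

\begin{prop}[{\cite[XIV, \S\S1--2]{Ser79}, \cite[\S4.7]{GS06}}]
\label{prop:symbols}\leavevmode
\begin{enumerate}[(a)]
\item The symbol is bimultiplicative and compatible with extension of $F$,
and $[b,-b]_n=0$.
\item We have $[a,b]_n=0$ if and only if $a$ is a norm from $F(\sqrt[n]{b})$.
\item The classes in $\Br(F)$ split by $F(\sqrt[n]{b})$ are exactly the
$[a,b]_n$ with $a\in F^\times$.
\end{enumerate}
\end{prop}

\subsection{The Brauer group of a global field}

\begin{thm}[{\cite[XIII, \S3]{Ser79}, \cite[Theorem~8.1.17]{NSW08}}]
\label{thm:brauer}
Let $K$ be a global field.
\begin{enumerate}[(a)]
\item The invariant $\inv_\pp$ identifies $\Br(K_\pp)$ with $\QQ/\ZZ$,
$\frac12\ZZ/\ZZ$ or $0$, according as $\pp$ is finite, real or complex.
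Restriction to a finite extension of $K_\pp$ multiplies the invariant by the
degree.
\item The following sequence is exact:
\[
0\longrightarrow\Br(K)\longrightarrow\bigoplus_\pp\Br(K_\pp)
\xrightarrow{\ \sum\inv_\pp\ }\QQ/\ZZ\longrightarrow0 .
\]
\end{enumerate}
\end{thm}

For $\beta\in\Br(K)$, let $\Delta(\beta):=\{\pp:\inv_\pp\beta\neq0\}$ be the
set of primes where $\beta$ \emph{ramifies}. This set is finite and contains
no complex prime. By (b), it is empty only if $\beta=0$, and it never consists
of a single prime.

\subsection{The Hilbert symbol}\label{sec:hilbert}
Let $K$ and $\ell$ be as in Theorem~\ref{thm:main}. We abbreviate $[a,b]_\ell$
to $[a,b]$ and put $V_\pp:=K_\pp^\times/K_\pp^{\times\ell}$. The subgroup
$K_\pp^{\times\ell}$ is open, and $V_\pp$ is a finite $\FF_\ell$-vector space,
trivial only when $\pp$ is complex. If $\pp$ is finite with residue
characteristic different from $\ell$, then $\dim V_\pp=2$; see
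\cite[II, \S5]{Neu99}. By weak approximation, $K^\times$ surjects onto
$\prod_{\pp\in T}V_\pp$ for every finite set $T$ of primes. The Hilbert symbol
$(a,b)\mapsto\inv_\pp[a,b]$ is a nondegenerate bilinear pairing on $V_\pp$
\cite[XIV, \S2]{Ser79}.

\section{Cyclic algebras and diophantine definitions of local conditions}
\label{sec:local}

Recall that the \emph{structure constants} of an algebra are the entries of
its multiplication table in a chosen basis. Our first lemma is a standard
observation, also made in \cite[\S2]{Hu26}.

\begin{lem}\label{lem:equal}
For central simple algebras $A,B$ of fixed degrees over a global field,
equality of their Brauer classes is a diophantine condition on their structure
constants. In particular, an equation between sums of symbols and fixed Brauer
classes is a diophantine condition on the entries of the symbols.
\end{lem}

\begin{proof}
If $A$ and $B$ have degrees $r$ and $s$, their classes agree if and only if
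$M_s(A)\simeq M_r(B)$. An isomorphism is an invertible matrix compatible with
the two multiplication tables, and compatibility is a finite system of
polynomial equations. For the second statement, the structure constants of
\eqref{eq:symbol} in the basis $X^iY^j$ are polynomials in $a$ and $b$, and
those of a tensor product are products of those of the factors.
\end{proof}

From here until Theorem~\ref{thm:main} is proved, $K$ and $\ell$ are as in
that theorem.

\subsection{Slots}

\begin{defn}
An element $t\in K^\times$ is a \emph{slot} of $\beta\in\Br(K)[\ell]$ if
$\beta=[s,t]$ for some $s\in K^\times$.
\end{defn}

By Lemma~\ref{lem:equal}, the slots of a fixed class form a diophantine set,
and ``$t$ is a slot of $[u,w]$'' is a diophantine condition on $(t,u,w)$.

\begin{lem}\label{lem:slot}
An element $t\in K^\times$ is a slot of $\beta\in\Br(K)[\ell]$ if and only if
$t\notin K_\pp^{\times\ell}$ for every $\pp\in\Delta(\beta)$.
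\end{lem}

\begin{proof}
By Proposition~\ref{prop:symbols}(c), $t$ is a slot if and only if
$L:=K(\sqrt[\ell]{t})$ splits $\beta$. The local degree $d_\pp$ of $L/K$ above
$\pp$ is $1$ if $t\in K_\pp^{\times\ell}$ and is $\ell$ otherwise. By
Theorem~\ref{thm:brauer}, with part (b) applied to $L$, the field $L$ splits
$\beta$ if and only if $d_\pp\inv_\pp\beta=0$ for all $\pp$. This says that
$d_\pp=\ell$ for all $\pp\in\Delta(\beta)$.
\end{proof}

\subsection{Conditions at a fixed set of primes}
Fix a finite prime $\pp_0$ and a finite set $S$ of noncomplex primes which
contains $\pp_0$, all real primes, and all primes of residue characteristic
$\ell$. Add finite primes to $S$ until $\ell$ divides $|S|$. Real primes occur
only when $\ell=2$, so Theorem~\ref{thm:brauer} gives a class
$\gamma\in\Br(K)[\ell]$ with invariant $1/\ell$ at each prime of $S$ and $0$
elsewhere. Thus
\[
\Delta(\gamma)=S .
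\]

\begin{lem}\label{lem:fixed}
Any condition on $(u,w)\in K^\times\times K^\times$ which depends only on the
images of $u$ and $w$ in $\prod_{\pp\in S}V_\pp$ is diophantine. In
particular, so is any condition on the set $\Delta([u,w])\cap S$.
\end{lem}

\begin{proof}
Let $H$ be the kernel of the surjection $K^\times\to\prod_{\pp\in S}V_\pp$.
The condition defines a finite union of cosets of $H\times H$, so it is enough
to show that $H$ is diophantine. Choose a finite set $R\subseteq K^\times$
whose image is $\prod_{\pp\in S}(V_\pp\setminus\{1\})$. We claim that, for
$t\in K^\times$,
\[
t\in H\iff tr\text{ is a slot of }\gamma\text{ for every }r\in R .
\]
If $t\in H$, then each $tr$ is nontrivial in $V_\pp$ for all $\pp\in S$, and
so is a slot by Lemma~\ref{lem:slot}. If $t\notin H$, then $t$ is nontrivial
in $V_\pp$ for some $\pp\in S$. Since $S$ has no complex prime, no factor of
the product defining $R$ is empty, so some $r\in R$ equals $t^{-1}$ in
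$V_\pp$. Then $tr$ is not a slot, by the same lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The next proposition is our diophantine definition. The minus signs in it
matter only when $\ell=2$.

\begin{prop}\label{prop:main}
Let $x,y\in K^\times$. Then $[x,y]\neq0$ if and only if either
$\Delta([x,y])\cap S\neq\emptyset$, or there are $a,b,c\in K^\times$ such that
\begin{enumerate}[(i)]
\item $[a,-b]=[x,y]+\gamma$;
\item $\Delta([c,-b])\cap S=\{\pp_0\}$;
\item each of $b,\ a,\ ab,\ \ldots,\ ab^{\ell-1}$ is a slot of $[c,-b]$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Delta([x,y])$ meets $S$, both sides hold. So assume that it does not.

Suppose that $a,b,c$ satisfy (i)--(iii). The class $[c,-b]$ cannot ramify at
$\pp_0$ alone, so by (ii) it ramifies at a prime $\qq\notin S$. By the choice
of $S$, we have $\dim V_\qq=2$. The elements listed in (iii) are slots of
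$[c,-b]$, and so is $-b$, by definition. By Lemma~\ref{lem:slot}, all of them
are nontrivial in $V_\qq$. Thus $b$ spans a line in $V_\qq$ which does not
contain $a$, and so $a,b$ is a basis of $V_\qq$. Since the Hilbert symbol is
nondegenerate, the nontrivial element $-b$ pairs nontrivially with $a$ or with
$b$. But $[b,-b]=0$, so $\inv_\qq[a,-b]\neq0$. As $\inv_\qq\gamma=0$,
condition (i) gives $\inv_\qq[x,y]\neq0$.

Conversely, suppose that $[x,y]\neq0$, and pick $\qq\in\Delta([x,y])$. It lies
outside $S$, so it is finite and different from $\pp_0$. Put
$\alpha:=[x,y]+\gamma$. By Theorem~\ref{thm:brauer}, there is a class
$\beta\in\Br(K)[\ell]$ with invariant $1/\ell$ at $\pp_0$, $-1/\ell$ at $\qq$,
and $0$ elsewhere. Then
\[
\Delta(\beta)=\{\pp_0,\qq\}\subseteq S\cup\Delta([x,y])=\Delta(\alpha).
\]
By weak approximation, choose $b\in K^\times$ which has valuation $1$ at every
finite prime of $\Delta(\alpha)$ and is positive at every real prime. By
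Lemma~\ref{lem:slot}, $-b$ is a slot of both $\alpha$ and $\beta$. Write
\[
\alpha=[a,-b],\qquad\beta=[c,-b].
\]
Then (i) and (ii) hold. Let $\pp\in\{\pp_0,\qq\}$. We have
$b\notin K_\pp^{\times\ell}$ because $b$ has valuation $1$ at $\pp$. We have
$ab^i\notin K_\pp^{\times\ell}$ for every $i$ because $[ab^i,-b]=\alpha$
ramifies at $\pp$. So (iii) holds by Lemma~\ref{lem:slot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:symbols}(b), the set in question is
$\{(x,y):[x,y]\neq0\}$, which Proposition~\ref{prop:main} describes.
Conditions (i) and (iii) are diophantine by Lemma~\ref{lem:equal}. Condition
(ii) and the condition $\Delta([x,y])\cap S\neq\emptyset$ are diophantine by
Lemma~\ref{lem:fixed}.
\end{proof}

\begin{rmk*}
Conditions (ii) and (iii) make $a$ and $b$ independent in $V_{\pp_0}$ as well
as in $V_\qq$, whereas $x$ and $y$ may both be $\ell$th powers at $\pp_0$.
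This is the reason for adding $\gamma$: it creates ramification at $\pp_0$
and changes nothing outside $S$.
\end{rmk*}

\begin{ex*}
Take $K=\QQ$, $\ell=2$, $\pp_0=2$ and $S=\{2,\infty\}$, so that
$\gamma=[-1,-1]$. The class $[3,5]$ ramifies at $3$ and $5$, and
$(a,b,c)=(-13,30,11)$ certifies that it is nonzero. Indeed,
$\Delta([-13,-30])=\{2,3,5,\infty\}$ and $\Delta([11,-30])=\{2,3\}$, and none
of $30$, $-13$, $-390$ is a square in $\QQ_2$ or in $\QQ_3$.
\end{ex*}

The rest of the paper deduces the consequences stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:composite}]
The class $[x,y]_n$ is nonzero if and only if, for some divisor $m$ of $n$,
the class $m[x,y]_n$ has prime order $\ell\mid n$. Every class in
$\Br(K)[\ell]$ has a slot, by Lemma~\ref{lem:slot} and weak approximation, and
is therefore a symbol. Hence $x$ is not a norm from $K(\sqrt[n]{y})$ if and
only if, for one of the finitely many pairs $(m,\ell)$, there are
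$u,w\in K^\times$ with
\[
m[x,y]_n=[u,w]_\ell\quad\text{and}\quad[u,w]_\ell\neq0 .
\]
These conditions are diophantine by Lemma~\ref{lem:equal} and
Theorem~\ref{thm:main}.
\end{proof}

\section{Non-$n$th powers}\label{sec:powers}

Now let $K$ be any global field. To dispense with roots of unity we use
restriction of scalars: if $M/K$ is a finite extension and $D\subseteq M^r$ is
diophantine over $M$, then $D\cap K^r$ is diophantine over $K$. To see this,
expand the coefficients and the quantified variables in a $K$-basis of $M$. We
also need the following lemma, which is our only use of the Chebotarev density
theorem.

\begin{lem}\label{lem:order}
A cyclic extension $L/K$ of degree $n$ splits some class of order $n$ in
$\Br(K)$.
\end{lem}

\begin{proof}
By the Chebotarev theorem, infinitely many finite primes of $K$ are inert in
$L$. Take the class with invariants $1/n$ and $-1/n$ at two of them and $0$
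elsewhere, and apply Theorem~\ref{thm:brauer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
We follow the reductions in \cite{Poo09b,Mor19}. First let $n=\ell$ be prime,
and put $M:=K(\mu_\ell)$. As $[M:K]$ is prime to $\ell$, we have
$K^\times\cap M^{\times\ell}=K^{\times\ell}$. So by restriction of scalars we
may assume that $K=M$. By Lemma~\ref{lem:order} and
Proposition~\ref{prop:symbols}(c), an element $y\in K^\times$ lies outside
$K^{\times\ell}$ if and only if $[x,y]_\ell\neq0$ for some $x\in K^\times$.
This is a diophantine condition by Theorem~\ref{thm:main}.

Now let $n=\ell m$ with $\ell$ prime and $m>1$. Then $y\notin K^{\times n}$ if
and only if either $y\notin K^{\times\ell}$, or $y=z^\ell$ for some
$z\in K^\times$ such that $\zeta z\notin K^{\times m}$ for every $\ell$th root
of unity $\zeta\in K$. We conclude by induction on $n$.
\end{proof}

\section{Norm forms of cyclic extensions}

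We first pass from symbols to arbitrary central simple algebras. The result is
the case of Hu's theorem \cite{Hu26} in which the degree is invertible in $K$.
Hu notes that this case follows from Morrison's work.

\begin{prop}\label{prop:csa}
Let $n>1$ be invertible in the global field $K$. The structure constants of
nonsplit central simple $K$-algebras of degree $n$ form a diophantine set over
$K$.
\end{prop}

\begin{proof}
Being associative and having an identity are diophantine conditions. Such an
algebra $A$ is central simple if and only if the natural map
$A\otimes A^{\mathrm{op}}\to\End_K(A)$ is bijective, that is, if and only if a
certain determinant is nonzero.

In that case $n[A]=0$, so $A$ is nonsplit if and only if $m[A]$ has prime order
$\ell\mid n$ for some $m\mid n$. Put $M:=K(\mu_\ell)$. The local degrees of
$M/K$ are prime to $\ell$, so $\Br(K)[\ell]$ injects into $\Br(M)$ by
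Theorem~\ref{thm:brauer}. As in the proof of Corollary~\ref{cor:composite}, it
follows that $A$ is nonsplit if and only if, for one of finitely many pairs
$(m,\ell)$, there are $u,w\in M^\times$ with
\[
m[A\otimes_KM]=[u,w]_\ell\neq0\quad\text{in }\Br(M).
\]
Apply Lemma~\ref{lem:equal} and Theorem~\ref{thm:main} over $M$, and restrict
scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $L$ be a commutative, associative, unital $K$-algebra with underlying
vector space $K^n$, and let $\sigma$ be a $K$-algebra automorphism of $L$ with
$\sigma^n=1$. The pairs $(L,\sigma)$, given by structure constants and a
matrix, form a diophantine set. For $z\in K^\times$ define
\[
A_z:=\bigoplus_{j=0}^{n-1}LT^j,\qquad T^n=z,\qquad Ts=\sigma(s)T\quad(s\in L).
\]
The structure constants of $A_z$ are polynomials in $z$ and the data
$(L,\sigma)$. When $L/K$ is a cyclic field extension with group generated by
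$\sigma$, the algebra $A_z$ is central simple, and $z\mapsto[A_z]$ induces an
isomorphism from $K^\times/N_{L/K}(L^\times)$ onto the group of classes split
by $L$ \cite[\S4.7]{GS06}.

We claim that $(x,f)$, with $x\in K^\times$, lies in $D(n,K)$ if and only if
there are $L$, $\sigma$ and $z$ as above such that
\begin{enumerate}[(i)]
\item $f(t_1,\ldots,t_n)$ is the determinant of multiplication by
$(t_1,\ldots,t_n)$ on $L$;
\item $A_z^{\otimes k}$ is central simple and nonsplit for $1\leq k<n$;
\item $A_x$ is central simple and nonsplit.
\end{enumerate}
Condition (i) is a system of polynomial equations in the coefficients, and
(ii) and (iii) are diophantine by Proposition~\ref{prop:csa}. So the claim
implies the theorem.

If $(x,f)\in D(n,K)$, take the extension $L$ and the basis which give $f$, and
a generator $\sigma$ of the Galois group. Then (i) and (iii) hold, and
Lemma~\ref{lem:order} supplies $z$ satisfying (ii).

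Conversely, assume (i)--(iii). By (ii), the class $[A_z]$ has order at least
$n$. The order of a Brauer class divides its index \cite[\S4.5]{GS06}, and
$A_z$ has degree $n$, so $A_z$ is a division algebra. Its subalgebra $L$ is
therefore a field. The fixed field of $\sigma$ is central in $A_z$, so it
equals $K$. Hence $L/K$ is cyclic of degree $n$, with group generated by
$\sigma$. By (i), $f$ is a norm form of $L/K$, and by (iii), $x$ is not a norm
from $L$.
\end{proof}

\end{document}
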